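# The valuation criterion for normal bases: all abelian extensions, and a sharp bound for arbitrary $p$-groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a complete discretely valued field of characteristic $0$, with residue field $k$ of characteristic $p>0$. We assume that $k$ is perfect, except in Theorem A, where it is arbitrary. Let $v$ be the valuation on $\bar K$ with $v(K^*)=\mathbb Z$, and put
$$e=v(p),\qquad e^*=\frac{pe}{p-1}.$$
For a finite extension $E$ of $K$, let $v_E$ be its normalized valuation. We call an extension *wild* if it is finite, Galois, totally ramified and of $p$-power degree.

An element of a Galois extension $L/K$ is *normal* if its conjugates form a $K$-basis of $L$. The *valuation criterion* $\mathrm{VC}(L/K)$ says that, for some integer $d$, every $x\in L$ with $v_L(x)=d$ is normal. This forces $L/K$ to be wild and $d\equiv -v_L(\mathfrak D_{L/K})-1 \pmod{[L:K]}$, where $\mathfrak D_{L/K}$ is the different [dSFT]. We call elements with such a valuation *critical*.

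### Previous results

Byott and Elder [BE1] proved VC for elementary abelian extensions of $p$-adic fields with upper breaks prime to $p$. In characteristic $p$ it holds for all wild extensions, by work of Thomas [Th] and Elder [El]; Byott [By] extended this to Hopf–Galois extensions. Elder asked whether his theorem persists in characteristic $0$, once it is modified to account for examples like $K(\pi^{1/p})$, with $\pi$ a uniformizer.

The best general result in characteristic $0$ is due to de Smit, Florence and Thomas. A Kummer extension is called *unit root* if it is generated by Kummer radicals that are units.

**Theorem** [dSFT, Theorem 1.4]. *Let $L/K$ be wild and abelian of exponent $m$, and let $r=\#\mu_m(K)$. Exclude the case $p=r=2$, $8\mid m$. Then $\mathrm{VC}(L/K)$ holds if and only if every cyclic extension $F/E$ of degree $r$ with $K\subset E\subset F\subset L$ is unit root.*

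In particular, VC holds for every wild abelian extension if $\mu_p\not\subset K$. The same authors ask whether $\mathrm{VC}(M/K)$ implies $\mathrm{VC}(M/E)$ for intermediate fields $E$, even for abelian $M/K$.

For non-abelian extensions in characteristic $0$, the positive results I know of come from Galois scaffolds. A scaffold implies VC [BCE, Proposition 2.12]. Scaffolds have been constructed for special families, including elementary abelian ones [BE2] and extraspecial ones [KS].

### New results

Our first theorem classifies all abelian extensions. It removes the exclusion above, and it replaces the conditions on all layers $F/E$ by a single condition over $K$.

Write $i=\sqrt{-1}$. Call a wild abelian extension of $K$ *exceptional* if $p=2$, $i\notin K$, $\mu_8\subset K(i)$, and its exponent is divisible by $8$. For such an extension we attach invariants to each cyclic subextension $M/K$ of degree $n\ge8$.

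Let $q=\#\mu_n(K(i))$, let $E$ be the subfield with $[M:E]=q$, and let $\tau$ generate $\mathrm{Gal}(M/E)$. For $\zeta\in K(i)$ of order $q$, a *$\zeta$-radical* is an invertible element $a_0\otimes1+a_1\otimes i$ of $M\otimes_KK(i)$ on which $\tau\otimes 1$ acts as $1\otimes\zeta$. Put $\alpha=a_0+a_1i$ and $\bar\alpha=a_0-a_1i$ in $\bar K$. Choose a $\zeta$-radical for which
$$\kappa=v_E(1-\bar\alpha/\alpha)$$
is maximal; we will see that one exists. Put $\kappa_0=v_E(2)-\sup_{x\in E}v_E(x+i)$, which is $-\infty$ if $i\in E$. Consider the condition
$$2\kappa\in\mathbb Z,\qquad\text{or}\qquad \kappa>\kappa_0\ \text{ and }\ v_E(\alpha)\in\mathbb Z.\tag{$*$}$$

**Theorem A.** *Let $L/K$ be wild and abelian, with maximal Kummer subextension $L_0/K$.*

1. *If $L/K$ is not exceptional, then $\mathrm{VC}(L/K)$ holds if and only if $L_0/K$ is unit root.*
2. *If $L/K$ is exceptional, then $\mathrm{VC}(L/K)$ holds if and only if $L_0/K$ is unit root and $(*)$ holds for all $M$ and $\zeta$ as above.*

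The question about intermediate fields has a negative answer.

**Theorem B.** *For every prime $p$, the field $K=\mathbb Q_p(\mu_{p^2})$ has a wild cyclic extension $M$ of degree $p^4$, with an intermediate field $E$, such that $\mathrm{VC}(M/K)$ holds and $\mathrm{VC}(M/E)$ fails.*

Our main result allows any Galois group. A *weight* on a finite $p$-group $G$ is a function $\omega:G\to(0,\infty]$, infinite exactly at $1$, such that
$$\omega(gh^{-1})\ge\min(\omega(g),\omega(h)),\qquad \omega([g,h])\ge\omega(g)+\omega(h),\qquad\omega(g^p)\ge p\,\omega(g).$$
These are essentially Larson's $p$-adic group valuations [La].

Let $L/K$ be wild with group $G$. For $g\neq1$ put $u(g)=\max\{t:g\in G^t\}$, in the upper numbering of [Se]. Let $u_{\max}$ be the largest upper break. Define
$$w(L/K)=\inf_{\omega\ge u}\ \max_{g\ne1}\omega(g),$$
where $\omega$ runs over weights, and put $w(K/K)=0$. This number depends only on the filtered group $G$.

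**Theorem C.** *Let $L/K$ be wild with $w(L/K)<e^*$. Then $\mathrm{VC}(L/K)$ holds. In fact, every critical element is normal over every intermediate field.*

*The same is true for any wild compositum $L=L_1L_2$ in which $L_1/K$ is unit root Kummer and $L_2/K$ is wild with $w(L_2/K)<e^*$.*

For a simpler sufficient condition, let $I$ be the augmentation ideal of $\mathbb F_p[G]$. Then $g\mapsto\sup\{j:g-1\in I^j\}$ is a weight. Let $J(G)$ be its largest finite value. Multiplying this weight by $u_{\max}$ gives $w(L/K)\le J(G)u_{\max}$, so
$$J(G)\,u_{\max}<e^*\quad\Longrightarrow\quad \mathrm{VC}(L/K).$$
If $G$ has exponent $p$, then $J(G)$ is its nilpotency class [Je].

The last theorem shows that the bound in Theorem C is sharp, and that $w$ cannot be replaced by $u_{\max}$.

**Theorem D.** *Let $p$ be odd. In each of the following cases there is a wild extension $L/K$ with group $C_p\wr C_p$ for which VC fails.*

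1. *$\mu_p\subset K$ and $e\ge2(p-1)$. One can arrange that $w(L/K)=e^*$ and $u_{\max}\le e^*-(p-1)(p-2)/p$.*
2. *$e>12p^2$, with no condition on roots of unity. One can arrange that $w(L/K)\le e^*+9p^3+p$.*

If $\mu_p\not\subset K$ in part 2, then $\mu_p\not\subset L$. So there are no nontrivial Kummer layers between $K$ and $L$, and every abelian layer satisfies VC. Thus the theorem of [dSFT] is false for non-abelian groups, and excluding Kummer layers cannot make Elder's theorem true in characteristic $0$. We do not claim a necessary and sufficient condition for non-abelian extensions.

## 2. Standard facts

We use the following results. For (P1), (P3) and (P4), see [Se, Chapters III–V] and [FV, Chapter III].

**(P1)** For finite extensions $K\subset E\subset M$, put
$$\delta_{M/E}=v(\mathfrak D_{M/E})+v(\pi_M)-v(\pi_E)\in v(M^*),$$
where $\pi_M,\pi_E$ are uniformizers. This is additive in towers and vanishes for tame extensions. If $M/E$ is totally ramified and $z\in M^*$, then
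$$v(\mathrm{Tr}_{M/E}\,z)\ge v(z)+\delta_{M/E}.$$
Equality holds exactly when the right side lies in $v(E^*)$, that is, when $z$ is critical. Consequently a critical element for a wild extension $L/K$ is critical for $LK'/EK'$, for every intermediate field $E$ and every finite tame $K'/K$.

**(P2)** [dSFT, Proposition 1.2 and Lemma 3.1] Let $L/K$ be wild with group $G$. Then $\mathrm{VC}(L/K)$ holds if and only if every nonzero $K[G]$-submodule of $L$ contains a unit, or equivalently an element with valuation in $\mathbb Z$. The nonzero elements of an $m$-dimensional $K$-subspace of $L$ have exactly $m$ valuations modulo $\mathbb Z$.

We also use the elementary fact that elements with distinct valuations modulo $\mathbb Z$ are linearly independent over $K$, and that their span has no other valuations modulo $\mathbb Z$.

**(P3)** Suppose $\mu_p\subset K$, and let $j$ be an integer with $0<j\le e^*$. A cyclic extension of degree dividing $p$ has no break above $e^*-j$ if and only if it equals $K(\beta^{1/p})$ for some $\beta\in K$ with $v(\beta-1)\ge j$. If $v(\beta-1)=j<e^*$ and $p\nmid j$, then this extension is ramified with break $e^*-j$.

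**(P4)** Every ramified cyclic extension of degree $p$ has break at most $e^*$. Every integer $b$ with $0<b<e^*$ and $p\nmid b$ occurs as such a break. Let $E/K$ have such a break $b$ and generator $\sigma$, and put $D=\sigma-1$. Then:

- $\delta_{E/K}=(p-1)b/p$, and $D^{p-1}\equiv\mathrm{Tr}\pmod{p\mathbb Z[\sigma]}$.
- For $z\in E^*$ we have $v(Dz)\ge v(z)+b/p$, with equality if and only if $v(z)\notin\mathbb Z$.
- If $v(z)>0$, then $\mathrm{Nm}(1+z)=1+\mathrm{Tr}\,z+\mathrm{Nm}\,z+\mathrm{Tr}\,z'$ for some $z'\in E$ with $v(z')\ge2v(z)$.

## 3. Abelian extensions

### Proof of Theorem A

The extension $L_0/K$ is unit root exactly when every Galois-stable $K$-line in $L$ contains a unit. By (P2), this is necessary for VC. Assume from now on that it holds.

**Lemma 1.** *Let $M/K$ be a cyclic subextension of $L/K$ with generator $\sigma$, and let $E$ be its subfield of degree $d$ over $K$. If $z\in M^*$ and $\sigma^dz=\zeta z$ with $\zeta\in K$, then $v(z)\in v(E^*)$.*

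*Proof.* The element $y=\prod_{j=0}^{d-1}\sigma^jz$ satisfies $\sigma y=\zeta y$. Hence $d\,v(z)=v(y)\in\mathbb Z$. ∎

If $\mu_p\not\subset K$, then VC holds by [dSFT]. So assume $\mu_p\subset K$.

As in [dSFT, §4], the minimal submodules of $L$ are the spaces $V=\ker(P(\sigma)\mid M)$. Here $M/K$ is a cyclic subextension with generator $\sigma$ and degree $n$, and $P$ is the minimal polynomial over $K$ of a primitive $n$-th root of unity $\xi$.

Recall that if a field contains $\mu_p$ (or $\mu_4$, when $p=2$) and contains exactly $q$ of the $n$-th roots of unity, then the minimal polynomial of $\xi$ over it is $X^{n/q}-\xi^{n/q}$. So $P$ is a binomial $X^d-\zeta$, except possibly when $p=2$, $i\notin K$ and $n\ge4$. In that case
$$P=(X^{n/q}-\zeta)(X^{n/q}-\bar\zeta),$$
where $q=\#\mu_n(K(i))$, the root of unity $\zeta=\xi^{n/q}$ has order $q$, and $\bar\zeta$ is its conjugate over $K$. For $q=4$ this is again a binomial, namely $X^{n/2}+1$.

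If $P=X^d-\zeta$, then $V$ is a vector space over the subfield of $M$ of degree $d$. By Lemma 1 it contains a unit. This proves part 1.

For part 2, it remains to show that for $q\ge8$ the space
$$V=\ker\big((\tau-\zeta)(\tau-\bar\zeta)\mid M\big)$$
contains a unit if and only if $(*)$ holds. This space has dimension $2$ over $E$.

*Description of $V$.* Put $R=E\otimes_KK(i)$. By Hilbert 90, the $\zeta$-eigenspace of $\tau\otimes1$ is a free $R$-module of rank one, generated by any $\zeta$-radical.

Write $\zeta=c+si$ with $c,s\in K$ and $s\ne0$. The eigenvector equations are
$$\tau a_0=ca_0-sa_1,\qquad \tau a_1=sa_0+ca_1.$$
They show that taking the second coordinate maps the eigenspace bijectively onto $V$. Thus, for a fixed radical, $V=\{xa_1+ya_0:x,y\in E\}$. With $f=x+yi$ and $\bar f=x-yi$ we have
$$2i(xa_1+ya_0)=f\alpha-\bar f\bar\alpha=f(\alpha-\bar\alpha)+2iy\,\bar\alpha.\tag{1}$$

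*Existence of $\kappa$.* Changing the radical multiplies $\bar\alpha/\alpha$ by an element of $T=\{\bar f/f: f\bar f\neq0\}$. This group is $E^*$ if $i\in E$, and the norm-one group of $E(i)/E$ otherwise. In both cases it is closed in $M(i)^*$. It does not contain $\alpha/\bar\alpha$, since a nonzero eigenvector has nonzero second coordinate. So $v_E(1-\bar\alpha/\alpha)$ is bounded above as the radical varies. Its values are discrete, so the maximum $\kappa$ is attained. Fix a radical attaining it.

*We have $v(\alpha)=v(\bar\alpha)$.* If $i\notin E$, this holds because $\alpha^q$ and $\bar\alpha^q$ are conjugate elements of $E(i)$.

If $i\in E$, then radicals correspond to arbitrary pairs of nonzero $\tau$-eigenvectors in $M$ with eigenvalues $\zeta$ and $\bar\zeta$. Since $\sigma i=-i$, one such pair is $(\alpha,\sigma\alpha)$. As $M/K$ is wild, $v(1-\sigma\alpha/\alpha)>0$. Hence $\kappa>0$, which gives the claim.

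In both cases $\kappa\ge0$. Put $h=v_E(\alpha)$. The element $\alpha\bar\alpha=a_0^2+a_1^2\in M^*$ is a $\tau$-eigenvector with eigenvalue $\zeta\bar\zeta\in K$. By Lemma 1, $2h\in\mathbb Z$.

*The valuations on $V$.* For $(x,y)\ne(0,0)$ we claim that
$$v_E\big(2(xa_1+ya_0)\big)=h+\min\big(\kappa+v_E(f),\ v_E(2y)\big).\tag{2}$$
By (1), the inequality $\ge$ holds, with equality if the two terms in the minimum differ. If they agree, then $f\ne0$, and we need $v_E(f\alpha-\bar f\bar\alpha)\le h+v_E(f)+\kappa$. This follows from the maximality of $\kappa$ if $\bar f\neq0$, and from $\kappa\ge0$ if $\bar f=0$.

Note that $v_E(f)\in\frac12\mathbb Z$ and $v_E(2y)\in\mathbb Z$ whenever these are finite.

If $2\kappa\in\mathbb Z$, then (2) shows that all values of $v_E$ on $V\setminus0$ lie in $\frac12\mathbb Z$. By (P2) over $E$, two classes modulo $\mathbb Z$ occur. So $V$ contains a unit.

If $2\kappa\notin\mathbb Z$, then $h+\kappa+v_E(f)$ is never an integer. So $V$ contains a unit if and only if $h\in\mathbb Z$ and $v_E(2y)<\kappa+v_E(x+yi)$ for some $x,y$. The last condition says that $\kappa>\kappa_0$. ∎

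**Remark.** Condition $(*)$ can be read off from Kummer data in $E(i)$. Both $\alpha^q$ and $g=(\bar\alpha/\alpha)^{q/2}$ lie in $E(i)$, and changing the radical multiplies $g$ by an element of $T^{q/2}$. The elements $2i\,\tau^ja_1=\zeta^j\alpha-\bar\zeta^j\bar\alpha$ all have the same valuation, and $\bar\zeta/\zeta$ has order $q/2$. Taking the product over $0\le j<q/2$ gives
$$\kappa=\frac2q\,\max_{t\in T}v_E(1-gt^{q/2}).$$

### Proof of Theorem B

Let $\pi$ be a uniformizer of $K=\mathbb Q_p(\mu_{p^2})$, and let $\xi$ be a primitive $p^6$-th root of unity. Put
$$y=\xi\,\pi^{1/p^2},\qquad M=K(y).$$
The extensions $K(\xi)$ and $K(\pi^{1/p^2})$ are cyclic of degrees $p^4$ and $p^2$. Their subextensions of degree $p$ differ, by Kummer theory, so they are linearly disjoint.

The automorphism that fixes $\pi^{1/p^2}$ and sends $\xi$ to $\xi^{1+p^2}$ permutes the set $\mu_{p^4}y$ transitively. This set contains all conjugates of $y$. Hence the abelian extension $M/K$ is cyclic of degree $p^4$.

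Its maximal Kummer subextension is $K(y^{p^2})=K(\mu_{p^4})$, which is totally ramified and unit root. So $M/K$ is wild, and $\mathrm{VC}(M/K)$ holds by Theorem A.

Let $E=K(\mu_{p^3})$. Since $y^{p^3}\in E$, the line $Ey$ is stable under $\mathrm{Gal}(M/E)$. Its valuations form the set $p^{-2}+p^{-1}\mathbb Z$, so it contains no unit. By (P2), $\mathrm{VC}(M/E)$ fails. ∎

## 4. Proof of Theorem C

Write $\mathcal O=\mathcal O_K$, let $\pi$ be a uniformizer, and let $G_K$ be the absolute Galois group.

A *model* of a finite group $G$ is a finite flat group scheme over $\mathcal O$ whose generic fibre is the constant group $G$. Call a continuous homomorphism $\rho:G_K\to G$ *flat* if the associated $G$-torsor over $K$ extends to an fppf torsor over $\mathcal O$ under some model. Call a Galois extension $L/K$ flat if $G_K\to\mathrm{Gal}(L/K)$ is flat.

We show that flatness implies VC, and that $w(L/K)<e^*$ implies flatness after a tame base change.

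### 4.1. Flatness implies the criterion

**Lemma 2.** *Unit root Kummer extensions are flat. Composita of flat extensions are flat. If $L/K$ is flat and $E/K$ is finite, then $LE/E$ is flat.*

*Proof.* For a unit $a$, the equation $X^m=a$ defines a $\mu_m$-torsor over $\mathcal O$. Flat homomorphisms are clearly preserved by products and by base change. So it suffices to show that a flat $\rho$ remains flat when its target is replaced by its image.

Let $\mathcal T$ be a $\mathcal G$-torsor extending $\rho$. Let $\mathcal G'$ be the schematic closure of $\rho(G_K)$ in $\mathcal G$. Let $\mathcal T'$ be the schematic closure in $\mathcal T$ of the Galois orbit of the base point. The isomorphism $\mathcal T\times\mathcal G\to \mathcal T\times \mathcal T$ identifies $\mathcal T'\times\mathcal G'$ with $\mathcal T'\times \mathcal T'$, because these are flat closed subschemes with the same generic fibre. So $\mathcal T'$ is a $\mathcal G'$-torsor. ∎

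The next lemma is in the spirit of the local normal basis theorems for Hopf–Galois extensions [CH].

**Lemma 3.** *If $L/K$ is wild and flat, then every critical element $x$ is normal.*

*Proof.* Define $\ell(y)=\mathrm{Tr}(xy)/\mathrm{Tr}(x)$. Then $\ell(1)=1$, and $v(\ell(y))\ge v(y)$ by (P1). Since $\mathcal O_L=\mathcal O+\mathfrak m_L$, the map $\ell:\mathcal O_L\to\mathcal O$ reduces modulo $\pi$ to the residue map $\mathcal O_L\to k$. In particular its reduction is a ring homomorphism.

Let $\mathcal T=\operatorname{Spec}S$ be a $\mathcal G$-torsor extending $\operatorname{Spec}L$. Then $S\subset\mathcal O_L$. Consider the coaction followed by $\ell\otimes1$:
$$\Phi:S\to S\otimes\mathcal O(\mathcal G)\to\mathcal O(\mathcal G),\qquad \Phi(y)(g)=\ell(gy).$$
Modulo $\pi$, this is the comorphism of the orbit map $\mathcal G_k\to \mathcal T_k$ of a $k$-point of $\mathcal T$. That map is an isomorphism, because $\mathcal T$ is a torsor. Both $S$ and $\mathcal O(\mathcal G)$ are finite free $\mathcal O$-modules, so $\Phi$ is an isomorphism.

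Now $\ell(gy)=\mathrm{Tr}(g^{-1}(x)\,y)/\mathrm{Tr}(x)$. So no nonzero $y\in L$ is orthogonal to all conjugates of $x$ under the trace form. Hence these conjugates span $L$. ∎

### 4.2. Larson's models

In §§4.2 and 4.3 we assume that $\mu_p\subset K$. We fix an integer-valued weight $\nu$ on a finite $p$-group $G$, with
$$\nu(g)<e/(p-1)\quad\text{for all }g\ne1.$$

The sets $\{g:\nu(g)\ge t\}$ form a central series with elementary abelian quotients. Refine it to a chain $G=G_1\supset\dots\supset G_{m+1}=1$ with steps of index $p$. Choose $g_j\in G_j\setminus G_{j+1}$ and put $\nu_j=\nu(g_j)$, so that $\nu_1\le\dots\le\nu_m$.

Every element of $G$ is uniquely $g_1^{n_1}\cdots g_m^{n_m}$ with $0\le n_j<p$. Define functions $\xi_j:G\to\mathcal O$ by $\xi_j=\pi^{\nu_j}n_j$, and put
$$f_j(X)=\prod_{n=0}^{p-1}(X-n\pi^{\nu_j}).$$

The following model is dual to Larson's Hopf order [La]. We include a proof because we need its coordinates.

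**Lemma 4.** *The ring $\mathcal O[\xi_1,\dots,\xi_m]\cong\bigotimes_j\mathcal O[X]/(f_j)$ is the coordinate ring of a model $\mathcal G_\nu$ of $G$.*

*Proof.* Let $I_t\subset\mathcal O[G]$ be the $\mathcal O$-span of all products $\pi^a(h_1-1)\cdots(h_r-1)$ with $a,r\ge0$ and $a+\sum\nu(h_l)\ge t$. This is a ring filtration. Let $x_j$ be the class of $g_j-1$ in degree $\nu_j$ of the associated graded ring. We have
$$gh-1=(g-1)+(h-1)+(g-1)(h-1),\qquad gh-hg=([g,h]-1)hg,$$
$$(g-1)^p\equiv g^p-1\pmod{p(g-1)\mathbb Z[g]}.$$
The first identity shows that the graded ring is generated over $k[\pi]$ by the $x_j$. Since $e+\nu_j>p\nu_j$, the three identities together show that $x_jx_l-x_lx_j$ and $x_j^p$ are linear combinations of $x_1,\dots,x_m$. Hence the monomials $x_1^{a_1}\cdots x_m^{a_m}$ with $0\le a_j<p$ span the graded ring over $k[\pi]$.

Let $I'_t$ be the span of the elements $\pi^a\prod_j(g_j-1)^{a_j}$ with $a\geq 0$, $0\le a_j<p$ and $a+\sum a_j\nu_j\ge t$. We have shown that $I_t=I'_t+I_{t+1}$. Hence $I_t=I'_t+I_{t'}$ for all $t'\ge t$.

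The products $\prod_j(g_j-1)^{a_j}$ form a basis of $\mathcal O[G]$, so $I'_t\supset\pi^t\mathcal O[G]$. The augmentation ideal of $k[G]$ is nilpotent, so $I_{t'}\subset\pi^t\mathcal O[G]$ for large $t'$. Therefore $I_t=I'_t$.

Put $X_j=(g_j-1)/\pi^{\nu_j}$. It follows that the lattice $H$ with basis $X_1^{a_1}\cdots X_m^{a_m}$, $0\le a_j<p$, is a ring containing $G$. The coproduct of $X_j$ is $X_j\otimes1+1\otimes X_j+\pi^{\nu_j}X_j\otimes X_j$, and its antipode is $-g_j^{-1}X_j$. So $H$ is a Hopf order in $K[G]$, and its dual is the coordinate ring of a model of $G$.

By the binomial theorem, the dual basis consists of the functions $\prod_j\pi^{\nu_ja_j}\binom{n_j}{a_j}$. Each $a_j!$ is a unit, so these span the same lattice as the monomials $\prod_j\xi_j^{a_j}$ with $a_j<p$. Since $f_j(\xi_j)=0$, the lemma follows. ∎

### 4.3. Extending torsors

We use the following consequence of Fontaine's result [Fo, Proposition 1.5(ii)]; see also [Yo, §3]. Let $M/K$ be finite Galois and let $t>0$. Suppose that $M\subset E$ for every algebraic extension $E/K$ that admits an $\mathcal O$-algebra map
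$$\mathcal O_M\to\mathcal O_E/\{z:v(z)\ge t\}.$$
Then $\mathrm{Gal}(M/K)^t=1$.

The next proof follows Fontaine's method for bounding ramification.

**Lemma 5.** *Let $G\neq1$ and let $\mathcal T$ be a $\mathcal G_\nu$-torsor over $\mathcal O$. Then $G_K^t$ acts trivially on $\mathcal T(\bar K)$ for all $t>p\nu_m$.*

*Proof.* Since $G$ is constant, all points of $\mathcal T(\bar K)$ have the same field of definition $M$, which is Galois over $K$. Suppose we are given a map $\mathcal O_M\to\mathcal O_E/\{v\ge t\}$. It yields a point $\eta$ of $\mathcal T$ with values in $\mathcal O_E/\{v\ge t\}$.

Let $\bar{\mathcal O}$ be the valuation ring of $\bar K$, and put $\mathfrak a=\{z\in\bar{\mathcal O}:v(z)>\nu_m\}$. We claim that exactly one point of $\mathcal T(\bar{\mathcal O})$ is congruent to $\eta$ modulo $\mathfrak a$.

To check this we may trivialize $\mathcal T$ over $\bar{\mathcal O}$ and use Lemma 4. Then $\eta$ is represented by coordinates $z_j$ with $v(f_j(z_j))\ge t>p\nu_j$. Differences of distinct roots of $f_j$ have valuation exactly $\nu_j$. So one root $r_j$ satisfies
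$$v(z_j-r_j)\ge t-(p-1)\nu_j>\nu_m,$$
and every other root $r$ satisfies $v(z_j-r)=\nu_j\le\nu_m$. This proves the claim.

By uniqueness, this point is fixed by $\mathrm{Gal}(\bar K/E)$. Hence $M\subset E$, and Fontaine's result applies. ∎

**Proposition 6.** *Let $\rho:G_K\to G$ satisfy $\rho(G_K^t)\subset\{g:p\nu(g)\ge t\}$ for all $t>0$. Then $\rho$ extends to a $\mathcal G_\nu$-torsor over $\mathcal O$.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial.

The subgroup $Z=G_m$ is central of order $p$. Setting $\bar\nu(gZ)=\nu(g)$ for $g\notin Z$ defines a weight on $G/Z$, and $\bar\rho=\rho\bmod Z$ satisfies the hypothesis for $\bar\nu$. The coordinate ring of $\mathcal G_{\bar\nu}$ is $\mathcal O[\xi_1,\dots,\xi_{m-1}]$. So Lemma 4 gives an fppf exact sequence
$$1\to\mathcal Z\to\mathcal G_\nu\to\mathcal G_{\bar\nu}\to1,\qquad \mathcal Z=\operatorname{Spec}\mathcal O[\xi_m]/(f_m).$$
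The subgroup $\mathcal Z$ is central, since by flatness this can be checked on the generic fibre.

*The cohomology of $\mathcal Z$.* Let $\zeta$ be a primitive $p$-th root of unity and put $\lambda=(\zeta-1)/\pi^{\nu_m}$. Then $v(\lambda)>0$ and $v(\lambda^p)=e^*-p\nu_m$.

Let $\mathcal U_\lambda=\operatorname{Spec}\mathcal O[X,(1+\lambda X)^{-1}]$, with the group law for which $X\mapsto1+\lambda X$ is a homomorphism to $\mathbb G_m$. By [SOS], the map
$$\mathcal U_\lambda\to\mathcal U_{\lambda^p},\qquad X\mapsto\big((1+\lambda X)^p-1\big)/\lambda^p,$$
is a finite flat isogeny of degree $p$. The points of its kernel are
$$X=\frac{\zeta^n-1}{\lambda}=\sum_{a=1}^{p-1}\lambda^{a-1}\pi^{\nu_ma}\binom na,\qquad 0\le n<p.$$
Thus the coordinate ring of the kernel embeds in that of $\mathcal Z$. Differences of distinct points have valuation $\nu_m$ in both, so the two rings have the same discriminant and are equal. Hence the kernel is $\mathcal Z$.

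For a smooth commutative group scheme over a henselian local ring, fppf cohomology in positive degrees equals the Galois cohomology of the special fibre [Gr, Theorem 11.7]. Both $\mathcal U_\lambda$ and $\mathcal U_{\lambda^p}$ have special fibre $\mathbb G_a$, so their higher cohomology vanishes. Therefore
$$H^2(\mathcal O,\mathcal Z)=0.$$

Also, the fibres of the isogeny over $\mathcal O$-points are $\mathcal Z$-torsors, and they realize the Kummer classes of all elements of $1+\lambda^p\mathcal O$. By (P3), every character $G_K\to Z$ that is trivial on $G_K^t$ for all $t>p\nu_m$ extends to a $\mathcal Z$-torsor.

*Lifting.* By induction, $\bar\rho$ extends to a $\mathcal G_{\bar\nu}$-torsor. The obstruction to lifting a torsor through the central extension above lies in $H^2(\mathcal O,\mathcal Z)$ [Gi, IV.4.2]. So it lifts to a $\mathcal G_\nu$-torsor $\mathcal T'$. For a suitable base point, $\mathcal T'$ gives a homomorphism $\rho':G_K\to G$ lifting $\bar\rho$. Hence $\rho=\rho'\chi$ for a character $\chi:G_K\to Z$.

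Let $t>p\nu_m$. Then $\rho$ is trivial on $G_K^t$ by hypothesis, and $\rho'$ is trivial on $G_K^t$ by Lemma 5. So $\chi$ is trivial on $G_K^t$, and it extends to a $\mathcal Z$-torsor $\mathcal T''$. The contracted product $\mathcal T'\times^{\mathcal Z}\mathcal T''$ is a $\mathcal G_\nu$-torsor extending $\rho$. ∎

### 4.4. End of the proof

We drop the assumption $\mu_p\subset K$. Let $L=L_1L_2$ be as in Theorem C; the first assertion is the case $L_1=K$.

Choose a weight $\omega\ge u$ on $G=\mathrm{Gal}(L_2/K)$ whose finite values are less than $e^*$. Then choose a real number $\varepsilon>1/p$ with $\varepsilon\omega(g)<e/(p-1)$ for all $g\ne1$.

Let $K'/K$ be a finite tame extension containing $\mu_p$, with large ramification index $N$. Then $L_2K'/K'$ has group $G$, and its break function is $Nu$. Put $\nu=\lfloor\varepsilon N\omega\rfloor$. The floor function is monotone and superadditive. So for large $N$ the function $\nu$ is an integer-valued weight, and for $g\neq1$ we have
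$$Nu(g)\le p\nu(g),\qquad \nu(g)<Ne/(p-1).$$
By Proposition 6 over $K'$, the extension $L_2K'/K'$ is flat.

Let $E$ be an intermediate field of $L/K$, and let $x\in L$ be critical. By Lemma 2, the wild extension $LK'/EK'$ is flat. By (P1), $x$ is critical for it. By Lemma 3, $x$ is normal over $EK'$. Since $\mathrm{Gal}(LK'/EK')=\mathrm{Gal}(L/E)$, the element $x$ is normal for $L/E$. ∎

## 5. Proof of Theorem D

Let $p$ be odd. In both parts we construct a submodule without units. We compute valuations in it by taking $p$-th powers, which are additive modulo $p$.

### 5.1. Wreath products

**Lemma 7.** *Let $F$ be a finite extension of $K$ containing $\mu_p$. Let $E'/F$ be ramified and cyclic of degree $p$, with generator $\sigma$. Let $\beta\in E'^*$, and suppose that $F((\mathrm{Nm}\,\beta)^{1/p})/F$ is ramified with a break different from that of $E'/F$.*

*Then the field $\Omega$ generated over $E'$ by the $p$-th roots of all $\sigma^j\beta$ is wild over $F$, with group $C_p\wr C_p$.*

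*Proof.* Put $D=\sigma-1$. Let $\mathcal B\subset E'^*/E'^{*p}$ be the module generated by $\beta$ over $\mathbb F_p[\sigma]=\mathbb F_p[D]/(D^p)$.

The extension $E'((\mathrm{Nm}\,\beta)^{1/p})/F$ has two distinct positive upper breaks, so it is totally ramified of degree $p^2$. Hence the class $D^{p-1}\beta=\mathrm{Nm}\,\beta$ is nonzero and ramified over $E'$.

It follows that $\mathcal B$ is free of rank one, and that each nonzero submodule contains this class. So the submodule of unramified classes is zero, and $\Omega/F$ is totally ramified. The dual module $\mathrm{Gal}(\Omega/E')$ is also free of rank one. The group extension therefore splits, and the group is $C_p\wr C_p$. ∎

Let $B$ be the base subgroup of $C_p\wr C_p$, and put $B_j=D^jB$. For real numbers $h\ge b>0$ define
$$\omega_{b,h}(g)=b\quad(g\notin B),\qquad \omega_{b,h}(g)=h+jb\quad(g\in B_j\setminus B_{j+1},\ 0\le j<p).$$
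This is a weight, with largest finite value $h+(p-1)b$. Indeed, $B$ is elementary abelian, every commutator lies in $B_1$, we have $[g,B_j]\subset B_{j+1}$ for all $g$, and $g^p\in B_{p-1}$ for $g\notin B$.

### 5.2. Proof of part 1

Choose $E/K$ cyclic of degree $p$ with break $1$, generator $\sigma$ and uniformizer $\theta$. Put $D=\sigma-1$ and $\theta_j=D^j\theta$. By (P4), $v_E(\theta_j)=j+1$ for $0\le j<p$. The element $\pi=\mathrm{Tr}\,\theta$ is congruent to $\theta_{p-1}$ modulo $p\theta\mathcal O_E$, so it is a uniformizer of $K$. Put
$$c=\pi^p-\pi^{p-1},\qquad\beta=1+c\,\theta^{1-p},\qquad y=\theta\beta^{1/p}.$$
Thus $y^p=\theta^p+c\theta$ and $v_E(y)=1$.

**The extension.** We have $v_E(\beta-1)=(p-1)^2$. By (P1), $v(\mathrm{Tr}(\beta-1))=p-1$. By (P4), $v(\mathrm{Nm}\,\beta-1)=p-1$. So $K((\mathrm{Nm}\,\beta)^{1/p})/K$ has break
$$h=e^*-(p-1)>1.$$
Lemma 7 gives a wild extension $L/K$ containing $y$, with group $C_p\wr C_p$. Lift $\sigma$ to $L$. Since $\mu_p\subset K$, the space $V=\sum_{j=0}^{p-1}K\sigma^jy$ is Galois-stable. Its dimension is at most $p$.

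**The space $V$ contains no unit.** The following congruences are modulo elements with $v_E\ge pe+p$. Note that
$$pe+p\ge2p^2-p>p^2+2p-1.$$
For $0\le j<p$ we have
$$(D^jy)^p\equiv D^j(y^p)\equiv\theta_j^p+c\,\theta_j.$$
For $j\le p-2$ the first term has smaller valuation than the second. Hence
$$v(D^jy)=(j+1)/p\qquad(0\le j\le p-2).\tag{3}$$
For $j=p-1$ we get $(D^{p-1}y)^p\equiv\pi^p+c\pi=\pi^{p+1}$.

Since $k$ is perfect, there is a unit $a\in K$ such that $z=\pi-a^p\theta^p$ has $v_E(z)>p$. Then $Dz\equiv-a^p\theta_1^p$, so $v_E(Dz)=2p$. By (P4), $v_E(z)\le2p-1$. Hence $v_E(z)$ is prime to $p$, and (P4) gives $v_E(z)=2p-1$. Now
$$(D^{p-1}y-a\pi y)^p\equiv\pi^p(z-a^pc\,\theta),$$
and $v_E(c\theta)=p(p-1)+1>2p-1$. Therefore
$$v(D^{p-1}y-a\pi y)=1+(2p-1)/p^2.\tag{4}$$

The $p$ values in (3) and (4) are distinct and nonzero modulo $\mathbb Z$. So $V$ contains no unit, and VC fails by (P2).

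**Ramification.** For $0\le j<p$, the fixed field of $B_{p-j}$ is generated over $E$ by $p$-th roots of the classes in $D^j\mathcal B$. These classes are represented by units $\beta'$ with $v_E(\beta'-1)\ge(p-1)^2+j$.

The Herbrand function of $E/K$ is $\varphi(t)=1+(t-1)/p$ for $t\geq1$. By (P3) over $E$, the upper breaks of that fixed field over $K$ are at most
$$\varphi\big(pe^*-(p-1)^2-j\big)=h+2-\frac{j+2}{p}.$$
Taking $j=0$ gives
$$u_{\max}\le h+2-2/p=e^*-(p-1)(p-2)/p.$$
Taking $j=p-2$ gives $u(g)\le h+1$ for $g\notin B_2$. An element of $B\setminus B_1$ moves $(\mathrm{Nm}\,\beta)^{1/p}$, so it has $u(g)\le h$. An element outside $B$ acts nontrivially on $E$, so it has $u(g)\le1$.

Thus $u\le\omega_{1,h}$, and $w(L/K)\le h+p-1=e^*$. Since VC fails, Theorem C forces equality. ∎

### 5.3. Proof of part 2

Let $F=K(\mu_p)$, $C=\mathrm{Gal}(F/K)$, $f=\#C\le p-1$ and $\Lambda=v(F^*)$. Over $F$ we measure valuations and breaks on the scale of $v$. The facts of §2 then hold over $F$ with $\mathbb Z$ replaced by $\Lambda$. We write $O(t)$ for any element of valuation at least $t$.

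Choose $\gamma\in F$ with $\gamma^{p-1}=-p$. For $\tau\in C$ we have $\tau\gamma=\epsilon_\tau\gamma$, where $\epsilon_\tau\in\mu_{p-1}\subset\mathbb Z_p$ also gives the action of $\tau$ on $\mu_p$.

**The data.** Put $b=9p^2+1$, so that $b<e$. Choose $E/K$ cyclic of degree $p$ with break $b$, generator $\sigma$ and uniformizer $\theta$. Identify $\mathrm{Gal}(EF/K)$ with $\langle\sigma\rangle\times C$. Put $D=\sigma-1$ and $\delta=(p-1)b/p$. Traces and norms below are for $EF/F$.

By (P1) there is $x\in E$ with $v(x)=-\delta$ and $\mathrm{Tr}\,x=1$. Choose $c\in\gamma K^*$ such that $s=pv(c)-\delta$ satisfies $2p\le s<3p$, and put $Z=c^px$. Then
$$v(Z)=s\notin\Lambda,\qquad 3s<b/p,\qquad \mathrm{Tr}\,Z=c^p,\qquad\tau Z=\epsilon_\tau Z.$$
By (P4),
$$v(D^jZ)=s+jb/p\qquad(0\le j<p).$$

Let $\beta=\mathrm{AH}(Z)$, where
$$\mathrm{AH}(X)=\exp\Big(\sum_{n\ge0}X^{p^n}/p^n\Big)\in\mathbb Z_p[[X]]$$
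is the Artin–Hasse exponential. Since $\epsilon_\tau^p=\epsilon_\tau$, we have
$$\tau\beta=\beta^{\epsilon_\tau}=1+\epsilon_\tau Z+\tfrac12\epsilon_\tau^2Z^2+O(3s).\tag{5}$$

**The extension.** Since $s+\delta>ps$, (P1) and (P4) give $v(\mathrm{Nm}\,\beta-1)=ps\notin p\Lambda$. So $F((\mathrm{Nm}\,\beta)^{1/p})/F$ has break $e^*-ps>b$. Lemma 7, with $E'=EF$, gives a wild extension $\Omega/F$ with group $G\cong C_p\wr C_p$.

By (5), $\Omega/K$ is Galois, and $C$ acts trivially on $\mathrm{Gal}(\Omega/EF)=\mathrm{Hom}(\mathcal B,\mu_p)$. The orders of these groups are coprime, so $\mathrm{Gal}(\Omega/E)=\mathrm{Gal}(\Omega/EF)\times C$. The factor $C$ is characteristic in this group, hence normal in $\mathrm{Gal}(\Omega/K)$. Thus $\mathrm{Gal}(\Omega/K)=G\times C$, and $L=\Omega^C$ is wild over $K$ with group $G$. Lift $\sigma$ to $G$.

**The submodule.** Let $\lambda_1,\dots,\lambda_f$ be an $\mathcal O_K$-basis of $\mathcal O_F$. Let $\lambda_1^*,\dots,\lambda_f^*$ be the dual basis for the trace form of $F/K$. Since $F/K$ is tame, $v(\lambda_l^*)>-1$. Put
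$$A=\sum_{l=1}^f\lambda_l\theta^l,\qquad y=A\beta^{1/p},\qquad W=\sum_{\tau\in C}\sum_{j=0}^{p-1}F\,\sigma^j\tau y.$$
The space $W$ is the $F$-span of all $p$-th roots of all conjugates of $y^p$. So it is stable under $G\times C$, and $0<\dim_FW\le pf$. By Galois descent, $W^C$ is a nonzero $K[G]$-submodule of $L$. By (P2), it suffices to show that $W$ contains no unit.

**Approximations.** Write $A_\tau=\tau A$. We have $\sigma A_\tau=A_\tau+O(b/p)$, hence $\sigma(A_\tau^p)=A_\tau^p+O(b)$. Therefore
$$(D^j\tau y)^p=A_\tau^p\,D^j(\tau\beta)+O(b).\tag{6}$$

For $1\le j<p$, put $z_{j,\tau}=\epsilon_\tau^{-1}D^j\tau y\in W$ and $Z_j=D^jZ$. By (5) and (P4), $D^j(\tau\beta)=\epsilon_\tau Z_j+O(2s+jb/p)$. Since $b\ge2s+jb/p$, equation (6) gives
$$z_{j,\tau}^p=Z_j\big(A_\tau^p+O(s)\big),\qquad v(Z_j)=s+jb/p.\tag{7}$$

We now construct elements that satisfy (7) for $j=0$. Since $e>b>3s+\delta$, equations (5) and (6) and the congruence $D^{p-1}\equiv\mathrm{Tr}\pmod p$ give
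$$z_{p-1,\tau}^p=A_\tau^p\big(c^p+\tfrac12\epsilon_\tau\mathrm{Tr}(Z^2)\big)+O(3s+\delta).$$
Put $\eta=\mathrm{Tr}(Z^2)/(2c^p)\in F$. As $v(c^p)=s+\delta$, (P1) gives $v(\eta)\ge s$. Since $s\notin\Lambda$, in fact $v(\eta)>s$. We have
$$(z_{p-1,\tau}/c)^p=A_\tau^p(1+\epsilon_\tau\eta)+O(2s),\qquad(\tau y)^p=A_\tau^p(1+\epsilon_\tau Z)+O(2s).$$
Both $z_{p-1,\tau}/c$ and $\tau y$ are integral, and $e>2s$. So (7) also holds for $j=0$, with
$$z_{0,\tau}=\epsilon_\tau^{-1}\big(\tau y-z_{p-1,\tau}/c\big)\in W,\qquad Z_0=Z-\eta.$$

**The valuations on $W$.** Fix a $p$-th root of each $Z_j$. By (7), $(z_{j,\tau}/Z_j^{1/p}-A_\tau)^p=O(s)$. Hence
$$z_{j,\tau}=Z_j^{1/p}\big(A_\tau+O(s/p)\big).$$
Now $\sum_\tau\tau(\lambda_l^*)A_\tau=\theta^l$, and $s/p-1\ge1>v(\theta^l)$. So for $0\le j<p$ and $1\le l\le f$, the element $\sum_\tau\tau(\lambda_l^*)z_{j,\tau}$ of $W$ has valuation
$$\frac{v(Z_j)}p+\frac lp=v(c)+\frac lp-\frac{(p-1-j)b}{p^2}.$$
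We have $v(c)\in\Lambda$, $\Lambda\cap p^{-2}\mathbb Z=\mathbb Z$, $p\nmid b$ and $f<p$. So these $pf$ values are distinct and nonzero modulo $\Lambda$. The corresponding elements form an $F$-basis of $W$, and $W$ contains no unit. Hence $\mathrm{VC}(L/K)$ fails.

**Ramification.** The extension $L/E$ is elementary abelian. By (P4) over $E$, its upper breaks are at most $pe^*$. Applying the Herbrand function of $E/K$ gives $u_{\max}<e^*+b$. Also $u(g)\le b$ for $g\notin B$. Hence $u\le\omega_{b,\,e^*+b}$, and
$$w(L/K)\le e^*+pb=e^*+9p^3+p.\qquad∎$$
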